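# Closure of the Soliton Solutions of a Generalized Derivative Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real $\gamma$, we determine all $L^2$ limits of the $N$-soliton solutions of
$$iq_t+q_{xx}+2i\gamma|q|^2q_x+2i(\gamma-1)q^2\bar q_x+(\gamma-1)(\gamma-2)|q|^4q=0 .$$
Up to a gauge transformation, they are exactly the reflectionless $L^2$ potentials of the Kaup–Newell problem. We parametrize them by $2\times2$ matrix functions and compute their mass. They include solutions with infinitely many eigenvalues, algebraic solitons, and solutions of arbitrary mass with no eigenvalue.

## 1. Introduction

The equation
$$iq_t+q_{xx}+2i\gamma|q|^2q_x+2i(\gamma-1)q^2\bar q_x+(\gamma-1)(\gamma-2)|q|^4q=0\tag{1}$$
contains the Chen–Lee–Liu equation [1] ($\gamma=1$) and the Kaup–Newell (KN) equation [2] ($\gamma=2$). It arises from the KN equation through the gauge transformation [3, 4]
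$$G_\gamma q=q\exp\Big(-i(\gamma-2)\int_{-\infty}^x|q|^2\Big).\tag{2}$$
Kakei, Sasa and Satsuma [5] bilinearized (1) and wrote its $N$-soliton solutions as $f^{\gamma-1}g/\tilde f^{\gamma}$, where $f,\tilde f,g$ are double Wronskians.

Several limits of such solutions have since been studied, among them high-order and rational solutions [6, 7] and soliton gases [8]. Trace formulas and mass quantization were obtained in [9, 10]. Bahouri and Perelman [11] showed that $H^1$ potentials with trivial transmission coefficient are smooth and satisfy an ordinary differential equation. Shen, Wu and Yang [12] analysed the approach of one eigenvalue to the negative axis. For the Korteweg–de Vries equation, limits of solitons have a well-developed theory [13–15]. For the cubic Schrödinger equation, particular limits of infinite order are known [16, 17]. To our knowledge, the set of all limits has not been determined for (1).

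The purpose of this paper is to determine that set in $L^2(\mathbb R)$, the scale-invariant space of (1). We assume no decay, smoothness or smallness, and no bound on $N$. Let $\lambda=\sqrt\zeta$ with $\operatorname{Im}\lambda>0$, and consider the KN problem
$$\chi_x=\Big(-\frac{i\zeta}2\sigma_3+\lambda Q\Big)\chi,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.\tag{3}$$
For $\zeta$ in the upper half-plane $\mathbb C_+$, the *Jost matrix* $J(x,\zeta)$ is defined by the following conditions: $Je^{-i\zeta x\sigma_3/2}$ solves (3), $J$ is bounded in $x$, its first column tends to $e_1$ as $x\to-\infty$, and its second column tends to $e_2$ as $x\to+\infty$. We put
$$\Theta_q(\zeta)=J(0,\zeta),\qquad a=\det J .$$
We shall see that $a$ has boundary values a.e. on $\mathbb R$. We call $q$ *reflectionless* if $|a|=1$ a.e. For Schwartz functions this means that the reflection coefficient vanishes.

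**Theorem 1.** *For $\gamma\in\mathbb R$ and $q\in L^2(\mathbb R)$ the following are equivalent.*

*(i) $G_\gamma q$ is an $L^2$ limit of $N$-soliton profiles of (1), with $N$ allowed to vary.*

*(ii) $q$ is reflectionless.*

*(iii) $a$ is an inner function in $\mathbb C_+$.*

*In this case there are points $\zeta_j\in\mathbb C_+$ with $\sum\arg\zeta_j<\infty$, a finite positive singular measure $\nu$ on $(0,\infty)$, and an integer $k\ge0$ such that*
$$a(\zeta)=\prod_j\frac{1-\zeta/\zeta_j}{1-\zeta/\bar\zeta_j}\,\exp\Big(i\int\frac{\zeta\,d\nu(y)}{y-\zeta}\Big),\tag{4}$$
$$\|q\|^2=2\sum_j\arg\zeta_j+\nu((0,\infty))+2\pi k.\tag{5}$$
*Every such choice of $\{\zeta_j\}$ and $\nu$ occurs.*

Theorem 2 in Section 4 parametrizes all the limits. Section 5 shows that the corresponding solutions converge uniformly on bounded time intervals.

We use standard facts on inner functions and the Smirnov class $N^+$ [18]. Several devices are borrowed. The winding formula (13) is a half-line version of one in [9]. Tail arguments like those of Lemma 2, and the role of common inner factors, appear in the theory of the nonlinear Fourier transform [19, 20]. Lemma 3(b) follows the entire-function proof of the Borg–Marchenko theorem [21]. Lemma 5 adapts Potapov's factorization [22] and Rudin's form of Frostman's theorem [23]. These last two cannot be applied directly, because $\Theta_q$ is in general not contractive and may have poles on the negative axis.

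## 2. Double Wronskians

We take $\gamma=2$ until Section 5. Write $F^\sharp(\zeta)=F(\bar\zeta)^*$, where $*$ denotes the conjugate transpose. On $\mathbb C\setminus[0,\infty)$ we have $\lambda^\sharp=-\lambda$.

Choose distinct $\zeta_1,\dots,\zeta_N\in\mathbb C_+$ and nonzero constants $c_j$, and set
$$\varphi_j=c_je^{-i(\zeta_jx+\zeta_j^2t)/2},\qquad \psi_j=e^{i(\zeta_jx+\zeta_j^2t)/2},$$
$$\zeta_{N+j}=\bar\zeta_j,\qquad\varphi_{N+j}=\bar\psi_j,\qquad\psi_{N+j}=-\bar\zeta_j\bar\varphi_j.\tag{6}$$
With the columns $\varphi^{(n)}=(\zeta_j^n\varphi_j)_{j=1}^{2N}$ and $\psi^{(n)}=(\zeta_j^n\psi_j)_{j=1}^{2N}$, put
$$\begin{aligned}f&=|\varphi^{(0)},\dots,\varphi^{(N-1)};\psi^{(0)},\dots,\psi^{(N-1)}|,\\
\tilde f&=|\varphi^{(1)},\dots,\varphi^{(N)};\psi^{(0)},\dots,\psi^{(N-1)}|,\\
g&=|\varphi^{(0)},\dots,\varphi^{(N)};\psi^{(0)},\dots,\psi^{(N-2)}|.\end{aligned}$$
The $N$-soliton solution of the KN equation is [2, 5, 6]
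$$q=i(-1)^N\prod_{j=1}^N|\zeta_j|^2\;\frac{fg}{\tilde f^{\,2}}.\tag{7}$$
Up to normalization, these are the determinants of [5] with $p_j=-\zeta_j$. As in [2, 6], we omit the restriction $|p_j|=1$ made there. A *soliton profile* is the value of (7) at $t=0$; other times only change the $c_j$.

Consider the matrices
$$P=\begin{pmatrix}\alpha&\lambda\beta\\-\lambda\beta^\sharp&\alpha^\sharp\end{pmatrix},\qquad\det P=\alpha\alpha^\sharp+\zeta\beta\beta^\sharp,\tag{8}$$
where $\alpha,\beta$ are polynomials in $\zeta$ of degrees at most $N$ and $N-1$. Put $\Delta=\prod_{j=1}^N(1-\zeta/\zeta_j)$.

**Lemma 1.** *(a) For any nonzero $w_1,\dots,w_N\in\mathbb C^2$ there is a unique matrix (8) with $\alpha(0)=1$ and $P(\zeta_j)w_j=0$ for $j\le N$. It depends continuously on the data, and $\det P=\Delta\Delta^\sharp$.*

*(b) If $w_j=(\varphi_j,\psi_j/\lambda_j)^T$ with $\lambda_j=\sqrt{\zeta_j}$, then $P/\Delta^\sharp$ is the Jost matrix of (7). Moreover $f\tilde f\neq0$ and*
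$$\exp\Big(-i\int_{-\infty}^x|q|^2\Big)=\frac f{\tilde f}\prod_{j=1}^N\bar\zeta_j,\qquad\|q\|^2=2\sum_{j=1}^N\arg\zeta_j.\tag{9}$$

*Proof.* Write $w_j=(\varphi_j,\psi_j/\lambda_j)^T$ and extend the data by (6). The conditions in (a) become
$$\alpha(\zeta_j)\varphi_j+\beta(\zeta_j)\psi_j=0,\qquad j=1,\dots,2N.$$
This is a square linear system with determinant $\tilde f$. For a solution with $\alpha(0)=0$, the polynomial $\det P$ has degree at most $2N$ and vanishes at $0,\zeta_1,\dots,\zeta_{2N}$. Hence $|\alpha|^2+\zeta|\beta|^2=0$ for $\zeta>0$, and $P=0$. So $\tilde f\ne0$, and (a) follows.

The leading coefficients satisfy
$$\alpha_N=(-1)^Nf/\tilde f,\qquad\beta_{N-1}=g/\tilde f,\qquad|\alpha_N|=\prod_{j\le N}|\zeta_j|^{-1}.$$
Thus $f\neq0$, and (7) reads $q=i\beta_{N-1}/\bar\alpha_N$. The matrix $P_x+\frac{i\zeta}2[\sigma_3,P]-\lambda QP$ has the form (8), with the polynomials
$$\alpha_x+\zeta q\beta^\sharp,\qquad\beta_x+i\zeta\beta-q\alpha^\sharp .$$
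The first vanishes at $0$. The second has degree less than $N$ by the choice of $q$. This matrix annihilates each $w_j$ at $\zeta_j$, so it is zero.

As $x\to-\infty$ the directions of the $w_j$ tend exponentially to $e_2$, and as $x\to+\infty$ to $e_1$. Therefore $q$ decays exponentially, and $P/\Delta^\sharp$ tends to $\operatorname{diag}(1,\Delta/\Delta^\sharp)$ and $\operatorname{diag}(\Delta/\Delta^\sharp,1)$ respectively. So it is the Jost matrix.

The leading terms give $\partial_x\alpha_N=-i|q|^2\alpha_N$, which is the first identity in (9). The function $\alpha/\Delta^\sharp$ has no zero for $\zeta\in[-\infty,0]$. By continuity in $x$, its argument increases by $\int_{-\infty}^x|q|^2$ along this interval. Letting $x\to+\infty$ gives the second identity. ∎

For $N=1$ we denote $P/\Delta^\sharp$ by $E(\zeta_1,w_1)$ and call it an *elementary factor*. Its numerator has the form
$$P=\begin{pmatrix}1-u\zeta&v\lambda\\-\bar v\lambda&1-\bar u\zeta\end{pmatrix}.\tag{10}$$

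## 3. Jost Matrices

Let $q\in L^2$, and write $J=\begin{pmatrix}A&C\\B&D\end{pmatrix}$. The substitution $q(x)\mapsto\bar q(-x)$ exchanges the roles of $(A,B)$ and $(D,C)$, so we argue for the first column. It solves
$$B(x)=-\lambda\int_{-\infty}^xe^{i\zeta(x-y)}\bar qA\,dy,\qquad A(x)=1+\lambda\int_{-\infty}^xqB\,dy .$$
Put $M=\int_{-\infty}^x|q|^2/\sin(\arg\zeta)$. By Young's inequality, the $n$-th term of the Neumann series for $A$ is at most $M^n/n!$. Hence
$$|A-1|\le e^M-1,\qquad|B|\le\sqrt M\,e^M.\tag{11}$$
The same series shows that $J$ is analytic in $\zeta$. It also shows that $J$ is locally Lipschitz in $q\in L^2$, uniformly in $x$ and on closed subsectors of $\mathbb C_+$.

If $q\in C_c^\infty$, then $w=\lambda B+i\bar qA$ satisfies
$$A_x=-i|q|^2A+qw,\qquad w_x=i(\zeta+|q|^2)w+(i\bar q_x+|q|^2\bar q)A .$$
Gronwall's inequality and an integration by parts give $w=O(1/|\zeta|)$ in $\overline{\mathbb C}_+$. Therefore, uniformly in $x$ and in $\overline{\mathbb C}_+$,
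$$(A,B)\to(1,0)\quad(\zeta\to0),\qquad(A,B)\to\big(e^{-i\int_{-\infty}^x|q|^2},0\big)\quad(\zeta\to\infty).\tag{12}$$
By density, (12) holds for every $q\in L^2$ on closed subsectors of $\mathbb C_+$.

Let $T_q(x,\lambda)$ be the fundamental matrix of (3) with $T_q(0,\lambda)=I$. It is entire in $\lambda$, is $O(e^{K|\lambda|^2})$ for fixed $x$, and has determinant $1$. It is unitary for $\zeta>0$ and preserves the form $\sigma_3$ for $\zeta<0$.

From now on $A,B,C,D$ are evaluated at $x=0$ unless $x$ is shown. Fix $\theta\in(0,\pi)$ such that $ADa$ has no zero on the ray $L=\{\arg\zeta=\theta\}$; all but countably many $\theta$ qualify. Put
$$S_+=\{0<\arg\zeta<\theta\},\qquad S_-=\{\theta<\arg\zeta<\pi\},$$
$$t_-=1/A,\quad r_-=B/A,\quad t_+=1/D,\quad r_+=C/D.$$
Let $W(F)$ be $2\pi$ times the number of zeros of $F$ in $S_-$, minus the increase of $\arg F$ along $L$ from $0$ to $\infty$. Poles in $S_-$ count as negative zeros.

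**Lemma 2.** *For every $q\in L^2$:*

*(a) $J$ is bounded on $\mathbb R\times S_+$ in terms of $\theta$ and an upper bound for $\|q\|$.*

*(b) $t_\pm$ and $r_\pm$ become bounded in $S_-$ after multiplication by a finite Blaschke product.*

*(c) $|A|^2+\operatorname{sgn}(\xi)|B|^2=|D|^2+\operatorname{sgn}(\xi)|C|^2=1$ for a.e. $\zeta=\xi\in\mathbb R$.*

*(d) $A,B,C,D\in N^+(S_-)$.*

*(e) $W(A)+W(D)\le\|q\|^2$.*

*Proof.* First let $q\in C_c^\infty$. Then (c) holds for all $x$ and $\xi$. So $A(x,\xi)$ is continuous and nonzero on $\mathbb R\times[-\infty,0]$. By (12) and continuity in $x$, its argument increases by $\int_{-\infty}^x|q|^2$ along $[-\infty,0]$. If $A(x,\cdot)$ has no zero on $L$, the argument principle gives
$$W(A(x,\cdot))=\int_{-\infty}^x|q|^2.\tag{13}$$

Now take $q_n\in C_c^\infty$ tending to $q$. Then $A_n\to A$ uniformly on $L$. By (13), the number of zeros of $A_n$ in $S_-$ stays bounded, and Hurwitz's theorem gives (e). Let $\Pi_n$ be the Blaschke product of $\mathbb C_+$ with these zeros. The two-constants theorem gives
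$$|(A_n,B_n)(x,\zeta)|\le K^{\arg\zeta/\theta}\ \text{ in }S_+,\qquad|\Pi_n|\,|(t_{-,n},r_{-,n})|\le K^{(\pi-\arg\zeta)/(\pi-\theta)}\ \text{ in }S_-,$$
where in each case $K\geq1$ bounds the left side on $L$. A subsequence of $\Pi_n$ tends to a finite Blaschke product. This proves (a) and (b).

It also shows that $\rho=|A|^2+\operatorname{sgn}(\xi)|B|^2$ satisfies $\rho\le1$ for $\xi>0$ and $\rho\ge1$ for $\xi<0$. By the properties of $T_q$, the function $\rho$ does not depend on $x$.

As $x\to-\infty$, (11) shows that $(A,B)(x,\cdot)\to(1,0)$ uniformly on $L$. For very negative $x$ and large $n$, (13) then excludes zeros of $A_n(x,\cdot)$ in $S_-$. Thus $t_-(x,\cdot)$ and $r_-(x,\cdot)$ are bounded in $S_-$, and
$$\sup_{S_-}|t_-(x,\cdot)|\to1,\qquad t_-(x,\zeta)\to1\qquad(x\to-\infty).\tag{14}$$
Let $\omega$ be harmonic measure at a point of $S_+$ or $S_-$. Apply the sub-mean inequality to $|A|^2+|B|^2$ in $S_+$, and to $|t_-|^2$ in $S_-$, noting that $|t_-|^2\le1/\rho$ on the negative axis. Letting $x\to-\infty$ gives
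$$1\le\omega(L)+\int_0^\infty\rho\,d\omega,\qquad1\le\omega(L)+\int_{-\infty}^0\rho^{-1}d\omega,$$
respectively. Hence $\rho=1$ a.e., which is (c).

For (d), write
$$(A,B)^T=t_-(x,\cdot)^{-1}\,e^{-i\zeta x/2}\,T_q(x,\lambda)^{-1}(1,r_-(x,\cdot))^T .$$
The vector multiplying $t_-(x,\cdot)^{-1}$ is $O(e^{K|\zeta|})$. Since $S_-$ has opening less than $\pi$, this vector is dominated by an outer function and lies in $N^+(S_-)$. So the inner denominators of $A$ and $B$ divide the inner factor of $t_-(x,\cdot)$. By (14), the modulus of that factor tends to $1$ at each point of $S_-$. The denominators are therefore constant. ∎

**Lemma 3.** *(a) Suppose $q_n\rightharpoonup p$ weakly in $L^2$ and $\Theta_{q_n}\to\Theta$ locally uniformly in $\mathbb C_+$. Then $\Theta=\Theta_p\operatorname{diag}(s_1,s_2)$, with $s_1,s_2$ analytic in $\mathbb C_+$ and bounded in every $S_+$.*

*(b) If $\Theta_q=\Theta_p\operatorname{diag}(s_1,s_2)$ with such $s_1,s_2$, then $p=q$.*

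*Proof.* (a) The Arzelà–Ascoli theorem and the integral form of (3) give $T_{q_n}\to T_p$. So the Jost matrices converge to $\tilde J=T_p\Theta e^{i\zeta x\sigma_3/2}$, which is bounded on $\mathbb R\times S_+$ by Lemma 2(a).

The solutions of (3) given by the first columns of $\tilde J$ and $J_p$ both decay as $x\to-\infty$. Their Wronskian therefore vanishes. The factor of proportionality is $s_1=\lim_{x\to-\infty}\tilde J_{11}$, which is analytic and bounded in $S_+$. The second column is treated in the same way.

(b) For fixed $x$, the matrix
$$H=T_pT_q^{-1}=J_p\operatorname{diag}(s_1,s_2)J_q^{-1}$$
is entire in $\lambda$, of order at most $2$. By (11) and (12), it is bounded on every ray in the open first $\lambda$-quadrant on which $\det J_q\ne0$. Moreover
$$H(-\lambda)=\sigma_3H(\lambda)\sigma_3,\qquad H(\bar\lambda)^*=H(\lambda)^{-1},\qquad\det H=1,$$
so $H$ is bounded on the reflected rays as well.

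Take one such ray on each side of $\arg\lambda=\pi/4$. Together with their reflections they cut the plane into sectors of opening less than $\pi/2$. The Phragmén–Lindelöf and Liouville theorems give $H\equiv H|_{\lambda=0}=I$. Hence $T_p=T_q$, and $p=q$. ∎

We call a $2\times2$ matrix function $\Theta$, meromorphic in $\mathbb C\setminus[0,\infty)$, *admissible* if it has the following properties.

- **(A1)** $\Theta^\sharp\sigma_3\Theta=\sigma_3$.
- **(A2)** $\Theta$ is analytic in $\mathbb C_+$ and has finitely many poles on the negative axis. It is bounded in $\mathbb C_+$ away from these poles. Its boundary values from $\mathbb C_+$ on $(0,\infty)$ are unitary a.e.
- **(A3)** $\Theta\to I$ as $\zeta\to0$, and $\Theta$ tends to a diagonal matrix as $\zeta\to\infty$, uniformly in every sector $0<\theta\le\arg\zeta\le\pi$.

The matrices $P/\Delta^\sharp$ of Lemma 1 are admissible, and so are products of admissible matrices. If $\Theta$ is admissible, with entries $A,B,C,D$ arranged as above and determinant $a$, then (A1) gives
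$$D=aA^\sharp,\qquad B=aC^\sharp,\qquad AA^\sharp-CC^\sharp=1.\tag{15}$$
So all four entries have the same order at each pole on the negative axis. Let $k$ be the sum of these orders.

The function $a$ is inner and analytic across the negative axis, and it has unimodular limits at $0$ and $\infty$. Hence its singular measure is carried by $(0,\infty)$, and its argument has a finite total increase along the negative axis. The canonical factorization then takes the form (4), and this increase equals $2\sum\arg\zeta_j+\nu((0,\infty))$. We define $m(\Theta)$ to be the right side of (5).

**Lemma 4.** *If $q$ is reflectionless, then $\Theta_q$ is admissible and $m(\Theta_q)\le\|q\|^2$.*

*Proof.* By Lemma 2(a) and (d), $a$ is bounded in $S_+$ and belongs to $N^+(S_-)$. Since $|a|=1$ on $\mathbb R$, it is inner. For $\xi>0$ the columns of $\Theta_q$ are unit vectors and $|\det\Theta_q|=1$, so $\Theta_q$ is unitary.

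For any $q\in L^2$ we have $at_-t_+=1-r_-r_+$, and $|t_\pm|^2=1-|r_\pm|^2$ for $\xi<0$. Therefore
$$|a|^2=1+\frac{|r_--\bar r_+|^2}{|t_-t_+|^2}\qquad(\xi<0).\tag{16}$$
In the reflectionless case this gives $r_\mp=\bar r_\pm$, and then $t_\mp=\overline{at_\pm}$.

By Lemma 2(b) and Morera's theorem, $r_\mp$ and $t_\mp$ continue across the negative axis as $r_\pm^\sharp$ and $(at_\pm)^\sharp$. They are bounded near $0$ and $\infty$ in the doubled sector. By Montel's theorem, their limits given by (12) hold uniformly in smaller sectors around the negative axis. In particular, $t_\pm$ have only finitely many zeros on that axis.

This gives (A2) and (A3). The relation (A1) holds on the negative axis by Lemma 2(c) and $r_+=\bar r_-$. We use it to continue $\Theta_q$ to the lower half-plane.

Finally, $AD/a=AA^\sharp$ is positive on the negative axis, except at poles of total order $2k$. The argument principle in $S_-$, with small indentations above these poles, gives $W(AD/a)=2\pi k$. It also shows that $W(a)$ is the increase of $\arg a$ along the negative axis. Hence $m(\Theta_q)=W(A)+W(D)$, and Lemma 2(e) applies. ∎

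## 4. Construction of the Limit Solutions

The entries of an admissible matrix lie in $N^+(\mathbb C_+)$. We call the matrix *reduced* if in each column the two entries have no common nonconstant inner factor.

**Theorem 2.** *The map $q\mapsto\Theta_q$ is a bijection from the reflectionless $L^2$ potentials onto the reduced admissible matrices, and $\|q\|^2=m(\Theta_q)$. For reflectionless potentials, $q_n\to q$ in $L^2$ if and only if $\Theta_{q_n}\to\Theta_q$ locally uniformly in $\mathbb C_+$ and $m(\Theta_{q_n})\to m(\Theta_q)$.*

Both theorems rest on an approximation in which no mass is added.

**Lemma 5.** *For every admissible $\Theta$ there are soliton profiles $q_n$ such that $\Theta_{q_n}\to\Theta$ locally uniformly in $\mathbb C_+$ and $\limsup\|q_n\|^2\le m(\Theta)$.*

*Proof.* A product $R$ of $N$ elementary factors has the form $P/\Delta^\sharp$ with $P$ as in (8). Perturb its zeros $\zeta_j$ so that they are distinct. Then perturb the kernel vectors of $P(\zeta_j)$ so that both components are nonzero. By Lemma 1, the result is $\Theta_q$ for a soliton profile with $\|q\|^2$ close to $m(R)$.

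It therefore suffices to approximate $\Theta$ by such products $R_n$ with $\limsup m(R_n)\le m(\Theta)$. Note that $m$ is additive on these products.

*Step 1: poles on the negative axis.* Let $\xi_0<0$ be a pole of order $l$. Write $\equiv$ for equality modulo $(\zeta-\xi_0)^2$. By (15), $h=C/A$ is analytic at $\xi_0$, and
$$\Theta=\operatorname{diag}(A,D)\,Y,\qquad Y=\begin{pmatrix}1&h\\h^\sharp&1\end{pmatrix},\qquad\det Y=\frac1{AA^\sharp}\equiv0.$$
We solve the two linear equations $v\lambda\equiv h(1-u\zeta)$ for $u$ and $v$. The homogeneous system is $v\lambda\equiv-hu\zeta$. Multiplying it by its $\sharp$-conjugate gives $|u|^2\zeta+|v|^2\equiv0$, so $u=v=0$. Hence a solution exists.

The corresponding matrix (10) satisfies $P\equiv\operatorname{diag}(1-u\zeta,1-\bar u\zeta)\,Y$. Consequently
$$\det P=(1-\zeta/\xi_0)^2,\qquad Y\operatorname{adj}P\equiv0.$$
Put $E=P/(1-\zeta/\xi_0)$. Then
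$$\Theta E^{-1}=\frac{\Theta\operatorname{adj}P}{1-\zeta/\xi_0}$$
is admissible and has the same determinant as $\Theta$. Its pole at $\xi_0$ has order at most $l-1$, and its other poles keep their orders. In particular $E\ne I$, so $v\neq0$.

Replace $v$ by $(1-\varepsilon)v$ with $0<\varepsilon<1$. The new determinant is $|1-u\xi|^2+(1-\varepsilon)^2|v|^2\xi$, which is positive for $\xi\ge0$. For $\xi<0$ it equals $(1-\xi/\xi_0)^2+(2\varepsilon-\varepsilon^2)|v|^2|\xi|$, which is also positive. Its zeros $z_\varepsilon\in\mathbb C_+$ and $\bar z_\varepsilon$ tend to $\xi_0$. Thus $E$ is a limit of elementary factors with $m=2\arg z_\varepsilon\to2\pi$. By induction on $k$, we may assume $k=0$.

*Step 2: the singular factor.* Now $\Theta$ is bounded in $\mathbb C_+$. For small real $c$, the matrix
$$\Theta_c=(\Theta-c)(I-c\Theta)^{-1}$$
is admissible with $k=0$, and $\Theta_c-\Theta=O(c)$ uniformly. Comparing the arguments of the determinants on the negative axis gives $m(\Theta_c)\to m(\Theta)$ as $c\to0$.

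We claim that $\det\Theta_c$ is a Blaschke product for almost every small $c$. Since $\det(I-c\Theta)$ is invertible in $H^\infty$, it is enough to consider $\det(\Theta-c)$. Transfer this function to the unit disc. The total mass of its singular measure is the limit, as $r\to1$, of the nonnegative quantity
$$\frac1{2\pi}\int_0^{2\pi}\Big(\log|\det(\Theta(e^{i\vartheta})-c)|-\log|\det(\Theta(re^{i\vartheta})-c)|\Big)d\vartheta .$$
The function $X\mapsto\int_{-\delta}^{\delta}\log|\det(X-c)|\,dc$ is continuous in the matrix $X$, as one sees by summing over eigenvalues. By bounded convergence, the integral over $c\in(-\delta,\delta)$ of the displayed quantity tends to zero. Fatou's lemma proves the claim. So we may assume that $\det\Theta$ is a Blaschke product.

*Step 3: the zeros.* List the zeros $\zeta_j$ of $\det\Theta$ with multiplicity. Starting from $\Theta_0=\Theta$, choose $0\neq w_j\in\ker\Theta_{j-1}(\zeta_j)$ and put
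$$E_j=E(\zeta_j,w_j),\qquad\Theta_j=\Theta_{j-1}E_j^{-1}.$$
We have $E_j^{-1}=\operatorname{adj}P/(1-\zeta/\zeta_j)$, and the range of $\operatorname{adj}P(\zeta_j)$ is spanned by $w_j$. So $\Theta_j$ is analytic at $\zeta_j$, and it is admissible with $k=0$.

Suppose $\phi=\arg\zeta_j\le\pi/2$, and scale so that $|\zeta_j|=1$. Comparing coefficients in the determinant of (10) gives $|u|=1$ and $2\operatorname{Re}u=2\cos\phi+|v|^2$. Hence $|v|\le\phi$ and $|\arg u|\le\phi$. Since $|1-\xi/\zeta_j|^2\ge1+\xi^2$ for $\xi<0$, we obtain
$$\|E_j^{-1}-I\|\le3\arg\zeta_j\qquad\text{on the negative axis.}$$
Because $\sum\arg\zeta_j<\infty$, the matrices $\Theta_j$ converge uniformly there. They are unitary on the positive axis. By the two-constants theorem, they converge locally uniformly in $\mathbb C_+$ to a matrix $Z$ with
$$\|Z\|\le K^{\arg\zeta/\pi},\qquad\det Z=1.$$
If there are only finitely many zeros, $Z$ is the last $\Theta_j$.

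On the positive axis $Z$ is a contraction with determinant $1$, hence unitary. On the negative axis it preserves $\sigma_3$ and tends to $I$ at $0$. Regard $Z$ as a function of $\lambda$ in the first quadrant, where it is bounded together with its inverse. The reflections
$$Z(-\bar\lambda)=\sigma_3\,(Z(\lambda)^{*})^{-1}\sigma_3,\qquad Z(\bar\lambda)=(Z(\lambda)^{*})^{-1}$$
extend it to a bounded entire function. So $Z=I$. It follows that $E_j\cdots E_1=\Theta_j^{-1}\Theta\to\Theta$, while $m(E_j\cdots E_1)\le m(\Theta)$. ∎

*Proof of Theorem 1 for $\gamma=2$.* The equivalence of (ii) and (iii) follows from Lemma 4.

Assume (ii). Apply Lemma 5 to $\Theta_q$. By Lemma 3, every weak limit point of $q_n$ equals $q$. Therefore
$$\|q\|^2\le\liminf\|q_n\|^2\le\limsup\|q_n\|^2\le m(\Theta_q)\le\|q\|^2 .$$
So $q_n\to q$ strongly, and (4) and (5) hold.

Conversely, let soliton profiles $q_n$ converge to $q$. The matrices $\Theta_{q_n}$ are unitary on the positive axis and uniformly bounded on $L$. Hence $\|\Theta_q\|\le K^{\arg\zeta/\theta}$ in $S_+$, and the boundary values of $\Theta_q$ for $\xi>0$ are contractions. Their columns have norm $1$ by Lemma 2(c), so they are unitary and $|a|=1$ there.

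Each $\det\Theta_{q_n}$ is a Blaschke product, so $|a|\le1$ in $\mathbb C_+$. For $\xi<0$, (16) gives $|a|\ge1$. This proves (ii). The last assertion of the theorem is proved by the example below. ∎

*Proof of Theorem 2.* The mass formula was just proved. Injectivity is Lemma 3(b). The convergence criterion follows from Lemma 3, the mass formula, and the continuity of $J$ in $q$.

Let $\Theta$ be admissible, with first entry $A$. Lemmas 5 and 3(a) give $p\in L^2$ with
$$\Theta=\Theta_p\operatorname{diag}(s_1,s_2).\tag{17}$$
The first columns of $\Theta$ and $\Theta_p$ both satisfy the identity of Lemma 2(c). Hence $|s_1|=1$ a.e. on $\mathbb R$. The function $s_1$ is bounded in $S_+$. In $S_-$ it is analytic and equals $A\,t_-$, where $t_-$ is formed from $p$. By Lemma 2(b) it lies in $N^+(S_-)$. Thus $s_1$ is inner, and so is $s_2$.

It follows that $p$ is reflectionless, so $\Theta_p$ is admissible. If $\Theta$ is reduced, then $s_1$ and $s_2$ are constant. By (A3), $\Theta=\Theta_p$.

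It remains to show that $\Theta_q$ is reduced when $q$ is reflectionless. Suppose an inner function $s$ divides its first column. Then $s$ divides $a$, so after normalization it has the form (4). Therefore $\Theta_q\operatorname{diag}(1/s,1)$ is admissible. Applying (17) to this matrix gives $\Theta_q=\Theta_p\operatorname{diag}(ss_1,s_2)$. By Lemma 3(b), $p=q$. Hence $ss_1=1$, and $s$ is constant. The second column is treated in the same way. ∎

We close the section with an example for any $\{\zeta_j\}$ and $\nu$ as in Theorem 1. Put
$$b(\lambda)=\prod_j\frac{1-\lambda/\lambda_j}{1-\lambda/\bar\lambda_j}\,\exp\Big(\frac i2\int\frac{\lambda\,d\nu(y)}{\sqrt y-\lambda}\Big),$$
$$\Theta=\frac12\begin{pmatrix}b(\lambda)+b(-\lambda)&b(\lambda)-b(-\lambda)\\b(\lambda)-b(-\lambda)&b(\lambda)+b(-\lambda)\end{pmatrix}.\tag{18}$$
The function $b$ is inner in $\operatorname{Im}\lambda>0$, and $b(\lambda)\overline{b(\bar\lambda)}=1$. In the first quadrant, $b(-\lambda)$ and its reciprocal are bounded. Indeed, each factor of the product has this property, those with small $\arg\zeta_j$ are uniformly $1+O(\arg\zeta_j)$, and the exponent is bounded. In the sectors of (A3), dominated convergence shows that $b(\pm\lambda)$ tend to $1$ at $0$ and to a common limit at $\infty$.

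Thus $\Theta$ is admissible with $k=0$, and its determinant $b(\lambda)b(-\lambda)$ is (4). In each column the two entries differ by the outer function $\pm b(-\lambda)$, so $\Theta$ is reduced. Theorem 2 supplies the required potential.

In particular, taking no $\zeta_j$ and $\nu\neq0$ gives strong limits of solitons that have any prescribed positive mass and no eigenvalue in $\mathbb C_+$. The measure $\nu$ may be singular continuous. At the other extreme, every $L^2$ potential with $a\equiv1$ is a strong limit of solitons. This covers the algebraic solitons and the multi-soliton states studied in [11].

## 5. Gauge Transformation and Time Evolution

The map $G_\gamma$ preserves $|q|$. It is continuous on $L^2$, since $\int_{-\infty}^x|q|^2$ depends continuously on $q$, uniformly in $x$. Its inverse is $G_{4-\gamma}$. By (7) and (9), it sends the $N$-soliton solution of the KN equation to
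$$G_\gamma q=i(-1)^N\prod_{j=1}^N|\zeta_j|^2\;\frac{fg}{\tilde f^{\,2}}\Big(\frac f{\tilde f}\prod_{j=1}^N\bar\zeta_j\Big)^{\gamma-2},\tag{19}$$
where the power is taken on the branch that tends to $1$ as $x\to-\infty$. This is the solution $\text{const}\cdot f^{\gamma-1}g/\tilde f^\gamma$ of [5]. The closure of the soliton profiles of (1) is therefore the image under $G_\gamma$ of the closure for $\gamma=2$. This proves Theorem 1 for all real $\gamma$.

Harrop-Griffiths, Killip, Ntekoume and Vişan [24, Theorem 1.1] proved that the KN flow on Schwartz data extends to a jointly continuous map $\mathbb R\times L^2\to L^2$. Conjugating by $G_\gamma$ gives the $L^2$ flow of (1).

Let $q_0$ be reflectionless, and let $q_n$ be the soliton profiles converging to it. Then for every $T>0$, the corresponding solutions (19) converge in $C([-T,T];L^2)$ to the solution of (1) with initial value $G_\gamma q_0$. One sequence of determinants serves for all $\gamma$. By (9), the quotients $(f/\tilde f)\prod\bar\zeta_j$ converge uniformly on $\mathbb R\times[-T,T]$. Conversely, by Theorem 1, no other solution of (1) is a limit in $C([-T,T];L^2)$ of the solutions (19).
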